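# Following a Spiral Wave for All Time: Convergent Simulation of Meander and Drift in a Co-Moving Window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a fully discrete method that follows a rotating, meandering or drifting spiral wave of the infinite plane in a window of radius $O(\ln(1/\varepsilon))$. For spirals that are linearly stable in an exponentially weighted norm, we prove that it computes their shape and rates of motion with error $O(\varepsilon)$ for all time.

## I. Introduction

A spiral wave in an excitable or oscillatory medium fills the plane, but its motion is decided near its tip. The tip may circle, meander, or travel arbitrarily far, so a fixed computational box wastes most of its grid and may eventually lose the spiral.

Foulkes and Biktashev [1], building on [2], addressed this by computing in a frame attached to the tip. Their simulations indicate that a small grid can follow meander and drift indefinitely. The closely related freezing method [3] has been applied to large-core spirals [4] and to meandering and drifting ones [5]. These works do not bound the difference between the computed spiral and the spiral of the infinite plane.

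The rigorous results known to us cover less. Thümmler [6] analysed the discretized freezing method in one space dimension. Beyn and Otten [7] noted that truncation errors for spirals had not been analysed. The strongest result since then is due to Sandstede and Scheel [8, Theorem 3.19], with resolvent bounds added in [9]: a non-degenerate, rigidly rotating spiral persists on a large disc, with an exponentially small change of frequency. That theorem concerns a stationary, undiscretized problem. It requires every component to diffuse, and it assumes a non-degenerate boundary layer, called a boundary sink, that joins the outgoing waves to the boundary condition.

Our aim is a co-moving method with an error bound that holds for all time. The bound covers the fully discrete nonlinear evolution, includes meander and drift, allows non-diffusing components, and needs no assumption about boundary layers. Its hypotheses concern only the spiral in the infinite plane.

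The obstacle is that spirals attract perturbations exponentially only in norms that tolerate exponential growth away from the tip. Such norms do not control nonlinear terms, and an artificial boundary creates an error of order one. We therefore discard the rim of the window at regular intervals and refill it with a copy of the interior, shifted by a whole number of wavelengths. Copying outwards does not amplify the weighted error, and it removes the boundary error before that error can spread.

Section II states the assumptions, Section III gives the method, and Section IV discusses the two basic examples. Section V proves convergence. Section VI applies the result to long trajectories, including the 1:1 resonance, and Section VII to drift under weak perturbations. Section VIII compares the method with earlier ones.

## II. Symmetry reduction and assumptions

Consider
$$\partial_tu=D\nabla^2u+E\,\partial_xu+f(u)+h(u,r,t),\qquad r=(x,y)\in\mathbb R^2,\quad u\in\mathbb R^n. \tag{1}$$
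Here $D=\operatorname{diag}(d_i)\ge0$ is nonzero and $f$ is $C^2$. The matrix $E=\operatorname{diag}(E_i)$ describes electrophoresis. It need not be small, but $E_i=0$ whenever $d_i=0$. The perturbation $h$ is bounded and Lipschitz, and $|h|_1$ is the sum of its supremum and its Lipschitz constant. We use the maximum norm on $\mathbb R^n$.

We factor out translations only. The remaining degrees of freedom, such as orientation and meander phase, form a compact Riemannian manifold $M$ without boundary. A state is a pair $p=(m,R)\in M\times\mathbb R^2$, where $R=R(p)$ is the tip position. It represents the field $\Phi_p(r)=V(m;r-R)$. Smooth equations
$$\dot m=\Omega(m),\qquad \dot R=c(m) \tag{2}$$
define a flow $\varphi_t$, and we suppose that every $u_p(\cdot,t)=\Phi_{\varphi_tp}$ solves (1) with $h=0$.

Write $\Phi'_p$ for the derivative of $\Phi_p$ with respect to $p$. Its range consists of the neutral modes. Let $S_p(t)$ be the solution operator of
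$$\partial_tz=D\nabla^2z+E\,\partial_xz+f'(u_p)z,$$
defined through Duhamel's formula. For Borel functions $w$, put
$$\|w\|_{a,Y}=\sup_r e^{-a|r-Y|}|w(r)|,\qquad \|w\|_p=\|w\|_{\eta,R(p)},$$
where $\eta>0$ is fixed. We make four assumptions.

**(A1) Regularity.** $V$ and its spatial derivatives up to order four are continuous and bounded. $V$ is $C^2$ in $(m,r)$, and its first and second derivatives grow at most polynomially in $|r|$, uniformly in $m$. Each $\Phi'_p$ is injective.

**(A2) A single tip.** With $\mu(u)=(u^{(1)}-u_*,\,u^{(2)}-v_*)$ and some $c_0>0$,
$$\mu(V(m;0))=0,\qquad |\mu(V(m;r))|\ge c_0\min(|r|,1).$$

**(A3) Periodic far field.** There is $\Lambda>0$ with the following property. For each $m$ and each unit vector $\nu$ there are a continuous $2\pi$-periodic function $G_{m,\nu}$ and a wave vector $\kappa_{m,\nu}$ with $\kappa_{m,\nu}\cdot\nu\ge2\pi/\Lambda$, such that for every $\ell$,
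$$\delta_\ell(s_0):=\sup_{m,\,\nu,\,s\ge s_0}\ \min_\psi\ \max_{|r|\le\ell}\big|V(m;s\nu+r)-G_{m,\nu}(\psi+\kappa_{m,\nu}\cdot r)\big|\to0\quad\text{as }s_0\to\infty.$$

**(A4) Linear stability modulo the neutral modes.** There are $K,\gamma>0$ such that, for all $p$, $w$ and $t\ge0$,
$$\min_\xi\|S_p(t)w-\Phi'_{\varphi_tp}\xi\|_{\varphi_tp}\le Ke^{-\gamma t}\|w\|_p.$$

We assume neither nonlinear stability nor stability in an unweighted norm.

By (A1), compactness of $M$ and Taylor's formula, there are $\ell_0$ and $C$ such that
$$|\xi|\le C\max_{|r-R|\le\ell_0}|(\Phi'_p\xi)(r)|,\qquad \|\Phi_{\exp_p\xi}-\Phi_p-\Phi'_p\xi\|_p\le C|\xi|^2, \tag{3}$$
the second inequality holding for $|\xi|\le1$. Differentiating Duhamel's formula for $u_p$ with respect to $p$ gives
$$S_p(t)\Phi'_p=\Phi'_{\varphi_tp}\,\mathrm d\varphi_t. \tag{4}$$

## III. Numerical implementation

*Discretization.* We use the fixed lattice $\Delta x\,\mathbb Z^2$ and the time step $\Delta t=\lambda\Delta x^2$, where $\lambda$ is fixed and $8\lambda\max d_i\le1$. The lattice point nearest to $r$ is $[r]$. A lattice function $w$ is identified with the step function $w([r])$.

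Time is divided into cycles of length $T=N\Delta t$. Cycle $k$ starts from data $U_k$ on the window
$$\mathcal W_k=\{r\in\Delta x\,\mathbb Z^2:\ |r-Z_k|\le L_k+B\}.$$
Here $B$ is the width of the rim, and the inner radii satisfy $L_k\le L_{k+1}\le L_k+1$. The tip will be sought within a fixed distance $\rho$ of $Z_k$. We take $B\ge\max(2,\rho+1,\Lambda)$ and $L_0\ge8B$.

*Kinetics.* We cut off $f$ outside a ball containing the range of $V$, so that $f$, $f'$ and $f''$ are bounded. This does not change the solutions $u_p$.

*Reaction-diffusion step.* Starting from $U^0=U_k$, make $N$ explicit Euler steps
$$U^{j+1}=PU^j+\Delta t\,\big[f(U^j)+h(U^j,r,kT+j\Delta t)\big], \tag{5}$$
where $P=I+\Delta t(D\hat\nabla^2+E\hat\partial_x)$ uses the five-point Laplacian and the central difference. For small $\Delta x$, each component of $P$ has nonnegative coefficients with sum one.

*Boundary conditions.* A value outside $\mathcal W_k$ is replaced either by a fixed constant (Dirichlet) or by the value at the point being updated (Neumann).

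*Tip definition.* At each step $1\le j\le N$, let $X(kT+j\Delta t)$ minimize $|\mu|$ of the bilinear interpolant of $U^j$ over the disc $|r-Z_k|\le\rho$. The next window is centred at $Z_{k+1}=X((k+1)T)$.

*Renewal of the rim.* Write $Z=Z_{k+1}$ and $L=L_k$. For $|r-Z|\le L$, keep $U_{k+1}(r)=U^N(r)$. At every other point of $\mathcal W_{k+1}$, put $\nu=(r-Z)/|r-Z|$ and
$$U_{k+1}(r)=U^N([r-s_\nu\nu]). \tag{6}$$
The shift $s_\nu$ is any minimizer over $s\in[2B,3B]\cap\Delta x\,\mathbb Z$ of the mismatch
$$J_\nu(s)=\max_{\tau\in[0,\Lambda]\cap\Delta x\mathbb Z}\Big|U^N\big([Z+(\tfrac L2+\tau)\nu]\big)-U^N\big([Z+(\tfrac L2+\tau-s)\nu]\big)\Big|. \tag{7}$$
The only information about the far field used here is the upper bound $\Lambda$ on its radial wavelength.

## IV. Primary examples: rigid rotation and meander

Let $E=0$, and let $Q(\alpha)$ be the rotation by the angle $\alpha$.

A rigidly rotating spiral $u=u_s(Q(-\omega t)r)$, with tip at $r_s$ when $t=0$, gives a circle $M$ with
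$$V(\alpha;r)=u_s(r_s+Q(-\alpha)r),\qquad\dot\alpha=\omega.$$
In [8,9], a spiral is by definition asymptotic, in polar coordinates $(s,\vartheta)$, to $u_\infty(\kappa_*s+\vartheta_*(s)+\vartheta)$. Here $u_\infty$ is $2\pi$-periodic, $\kappa_*\ne0$ and $\vartheta_*'\to0$. On a distant disc of fixed radius, the variation of $\vartheta+\vartheta_*(s)$ tends to zero and $s$ is asymptotically affine. So (A3) holds with $\Lambda=2\pi/|\kappa_*|$.

A meandering spiral satisfies $u(r,t+T_*)=u(g^{-1}r,t)$ for a Euclidean motion $g$ with rotation angle $\alpha_*$. If $R(t)$ is its tip, put
$$V(\psi,\alpha;r)=u\big(R(t)+Q(\alpha_*t/T_*-\alpha)r,\ t\big),\qquad t=T_*\psi/2\pi.$$
This is $2\pi$-periodic in both angles. Thus $M$ is a two-torus, with the constant flow $\Omega=(2\pi/T_*,\alpha_*/T_*)$. The 1:1 resonance is the case in which $g$ is a translation.

For meander, (A3) says that the modulation of the emitted waves dies out with distance, as was found for the Hopf mode at onset in [10]. The dependence of $\kappa_{m,\nu}$ on $\nu$ allows for the Doppler shift of a drifting spiral.

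The motion $g$ maps tip to tip, so it acts isometrically between the corresponding weighted spaces. By the spectral radius formula, (A4) is therefore equivalent to a Floquet condition: the monodromy operator, taken modulo the four neutral modes, has spectral radius less than one in the weighted norm. A rigid spiral has three neutral modes instead of four. Weights of this kind move the essential spectrum of a stable outgoing wave train into the left half-plane [8].

## V. Numerical convergence

**Theorem 1.** *Assume (A1)–(A4). Fix $T$ with $Ke^{-\gamma T}\le e^{-\eta}/10$, and fix $\rho\ge1+T\max|c|$. There are constants $C$, $B_0$, $\theta\in(0,1]$ and a function $L_*(B)$ with the following property. Let $B\ge B_0$ and $L_0\ge L_*(B)$, and suppose that for all $k$,*
$$\max(\Delta x^2,|h|_1)\le\theta\varepsilon_k,\qquad\text{where }\ \varepsilon_k:=e^{-\eta(L_k+2B)}. \tag{8}$$
*Suppose that for $k=0$ there is a state $p_k=(m_k,R_k)$ with*
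$$|Z_k-R_k|\le1,\qquad |U_k-\Phi_{p_k}|\le\varepsilon_ke^{\eta|r-R_k|}\quad\text{on }\mathcal W_k. \tag{9}$$
*Then there are states $p_1,p_2,\dots$ such that (9) holds for every $k$, and*
$$\operatorname{dist}(p_{k+1},\varphi_Tp_k)\le C\varepsilon_k. \tag{10}$$
*Moreover, at every step $t=j\Delta t$, $1\le j\le N$, of every cycle,*
$$|U^j(r)-u_{p_k}(r,t)|\le C\varepsilon_ke^{\eta|r-R_k|},\qquad |X(kT+t)-R(\varphi_tp_k)|\le C\varepsilon_k. \tag{11}$$
*The first bound holds at all lattice points with $|r-Z_k|\le L_k+\rho$.*

In the proof, $C$ denotes constants independent of $B$, $L_k$, $\Delta x$, $h$, $\theta$, $p$ and $k$. The symbol $o(1)$ denotes a quantity that tends to zero as $B\to\infty$, uniformly in the other parameters. By (8), $\Delta x\le e^{-\eta B}=o(1)$.

### A. The linear problem on the lattice

Let $H(t)$ be the semigroup of $D\nabla^2+E\partial_x$.

**Lemma 1.** *Let $0\le a\le3\eta$, and consider times up to $T+1$. The operators $P^j$ and $H(t)$ are bounded by $C$ in $\|\cdot\|_{a,Y}$. If $|z^{j+1}-Pz^j|\le\Delta t\,(C|z^j|+|g^j|)$ on the whole lattice, then*
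$$\|z^j\|_{a,Y}\le C\big(\|z^0\|_{a,Y}+\max_i\|g^i\|_{a,Y}\big).$$

*Proof.* The weight $\varpi_a=\exp\big(a\sqrt{1+|r-Y|^2}\big)$ is comparable to $e^{a|r-Y|}$, and its first and second derivatives are bounded by $C\varpi_a$. Hence, in each component,
$$P\varpi_a\le(1+C\Delta t)\varpi_a,\qquad H(t)\varpi_a\le e^{Ct}\varpi_a. \tag{12}$$
The claims follow from positivity and iteration. ∎

The renewed data need not be smooth, and a non-diffusing component is never smoothed. We therefore need convergence of the linearized scheme in operator norm.

**Lemma 2.** *Let $w$ be a lattice function, let $g(r,t)$ be bounded and Lipschitz, and let $A=f'(u_p)$. Write $A^j,g^j$ for their values at $([r],j\Delta t)$. If*
$$z^0=w,\qquad z^{j+1}=Pz^j+\Delta t\,(A^jz^j+g^j),$$
*then*
$$\Big\|z^N-S_p(T)w-\int_0^TS_{\varphi_sp}(T-s)g(\cdot,s)\,ds\Big\|_p\le o(1)\,(\|w\|_p+|g|_1).$$

*Proof.* Let $\beta(t)$ be the supremum of the norm of $P^j-H(t')$, acting on step functions in $\|\cdot\|_p$. The supremum is over all $p$, all $t'\in[t,T]$ and all $j\ge0$ with $|j\Delta t-t'|\le2\Delta t$. By Lemma 1, $\beta\le C$. We claim that $\beta(t)\to0$ as $\Delta x\to0$, for each $t>0$.

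In a non-diffusing component both operators are the identity. In a component with $d_i>0$, the symbol of $P$ is
$$\hat P(\omega)=1-b+\mathrm i\lambda\Delta x\,E_i\sin(\omega_1\Delta x),\qquad b=4\lambda d_i\sum_{l=1}^2\sin^2\frac{\omega_l\Delta x}2\in[0,1].$$
For small $\Delta x$ we have $|\hat P|^2\le1-b/2$. Hence $|\hat P^j|\le\exp(-d_ij\Delta t|\omega|^2/\pi^2)$ on the square $|\omega_l|\le\pi/\Delta x$. Also, $\hat P^j$ tends pointwise to the symbol of $H(t')$ as $\Delta x\to0$ and $j\Delta t\to t'$.

The kernel of $P^j$ is $(2\pi)^{-2}\int\hat P^je^{\mathrm i\omega\cdot([r]-[r'])}d\omega$, integrated over that square. By dominated convergence, its difference from the Gaussian kernel of $H(t')$ tends to zero uniformly in $r$, $r'$ and $t'\in[t,T]$. By Lemma 1 with $a=2\eta$, the region $|r-r'|>\ell$ contributes at most $Ce^{-\eta\ell}$ to either operator norm. Letting first $\Delta x\to0$ and then $\ell\to\infty$ proves the claim.

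Now normalize $\|w\|_p+|g|_1=1$. The discrete and continuous solutions are bounded in $\|\cdot\|_p$ and satisfy
$$z^j=P^jw+\Delta t\sum_{i<j}P^{j-1-i}(A^iz^i+g^i),\qquad z(t)=H(t)w+\int_0^tH(t-s)(Az+g)\,ds.$$
Put $y(t)=\|z^{\lfloor t/\Delta t\rfloor}-z(t)\|_p$. Write the sum as an integral and replace $P^{j-1-i}$ by $H(t-s)$, at a cost of at most $C\int_0^T\beta$. Then replace $A^i,g^i$ by the Lipschitz functions $A,g$, at a cost of at most $C\Delta x$. This gives
$$y(t)\le\beta(t)+C\int_0^T\beta+C\Delta x+C\int_0^ty.$$
Gronwall's inequality yields $y(T)\le\beta(T)+C\int_0^T\beta+C\Delta x$, which tends to zero by dominated convergence. ∎

### B. One cycle

Assume (9) for some $k$, and drop the index $k$ from $p$, $R$, $Z$, $L$ and $\varepsilon$. Put $p'=\varphi_Tp$. Let $e_k$ be the lattice function equal to $U_k-\Phi_p$ on $\mathcal W_k$ and to zero elsewhere. For large $B$,
$$\|e_k\|_p\le2\varepsilon,\qquad \sup|e_k|\le\varepsilon e^{\eta(L+B+1)}\le Ce^{-\eta B}. \tag{13}$$
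The second bound will control the nonlinearity. Define
$$g(r,t)=h(u_p(r,t),r,kT+t),\qquad F_k=\int_0^TS_{\varphi_sp}(T-s)g(\cdot,s)\,ds.$$
Both $|g|_1$ and $\|F_k\|_p$ are at most $C|h|_1$.

**Lemma 3.** *At all points of the plane with $|r-Z|\le L+\rho$,*
$$|U^j([r])-u_p([r],j\Delta t)|\le C\varepsilon e^{\eta|r-R|}, \tag{14}$$
$$\big|(U^N-\Phi_{p'})([r])-(S_p(T)e_k+F_k)(r)\big|\le\big(C\Delta x^2+o(1)\varepsilon\big)e^{\eta|r-R|}. \tag{15}$$

*Proof.* Let $\tilde U^j$ solve (5) on the whole lattice with $\tilde U^0=\Phi_p+e_k$, and put $e^j=\tilde U^j-u_p(\cdot,j\Delta t)$. By (A1), the truncation error of $u_p$ is uniformly $O(\Delta x^2)$. Hence
$$|e^{j+1}-Pe^j|\le C\Delta t\,(|e^j|+\varepsilon).$$
Lemma 1 with $a=\eta$ and with $a=0$, together with (13), gives
$$\|e^j\|_p\le C\varepsilon,\qquad\sup|e^j|\le Ce^{-\eta B}.$$

Taylor expansion gives the more precise recursion
$$e^{j+1}=Pe^j+\Delta t\,(A^je^j+g^j+\varrho^j),\qquad|\varrho^j|\le C\big(|e^j|^2+|h|_1|e^j|+\Delta x^2\big).$$
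Thus $\|\varrho^j\|_p\le C(e^{-\eta B}\varepsilon+\Delta x^2)$. We remove $\varrho^j$ by Lemma 1 and then apply Lemma 2. This proves (14) and (15) with $\tilde U$ in place of $U$.

It remains to estimate $U^j-\tilde U^j$ on $\mathcal W_k$. This difference vanishes at $j=0$. Both solutions are bounded by $C$, because $P$ averages and $f,h$ are bounded. Let $y_j$ be the maximum over $\mathcal W_k$ of $|U^j-\tilde U^j|/\varpi_{3\eta}$, with the weight centred at $Z$.

At a point whose four neighbours lie in the window, both solutions obey the same recursion, and (12) applies. Every other point has $|r-Z|>L+B-\Delta x$. Therefore
$$y_{j+1}\le\max\{(1+C\Delta t)y_j,\ Ce^{-3\eta(L+B)}\},$$
and so $y_j\le Ce^{-3\eta(L+B)}$. For $|r-Z|\le L+\rho+1$ it follows that
$$|U^j-\tilde U^j|\le Ce^{-3\eta B}e^{\eta(|r-Z|-L)}\le Ce^{-\eta B}\,\varepsilon e^{\eta|r-R|}.$$
This is absorbed in (14) and (15). ∎

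### C. Proof of Theorem 1

We pass from $k$ to $k+1$. Write $\varepsilon^+=\varepsilon_{k+1}$, so that $e^{-\eta}\varepsilon\le\varepsilon^+\le\varepsilon$.

*Step 1: contraction.* By (A4), (13) and the choice of $T$, there is $\xi_k$ with
$$\|S_p(T)e_k-\Phi'_{p'}\xi_k\|_{p'}\le\varepsilon^+/5.$$
By (3), $|\xi_k|\le C\varepsilon$. Set $p_{k+1}=p^+=(m^+,R^+)=\exp_{p'}\xi_k$. This gives (10).

Moving the centre of the weight from $R(p')$ to $R^+$ costs a factor $e^{C\varepsilon}=1+o(1)$. So (3), (8) and (15) give, at lattice points with $|r-Z|\le L+\rho$,
$$|U^N-\Phi_{p^+}|\le\big(\tfrac15+C_1\theta+o(1)\big)\varepsilon^+e^{\eta|r-R^+|}\le\tfrac12\varepsilon^+e^{\eta|r-R^+|}. \tag{16}$$
For the last inequality we fix $\theta=\min(1,1/(5C_1))$ and take $B_0$ large.

*Step 2: the tip.* The field estimate in (11) is (14). On the search disc, the interpolant of $U^j$ therefore differs from $u_p(\cdot,t)$ by at most $C\varepsilon$. The exact tip lies in that disc, by the choice of $\rho$, so the minimum of $|\mu|$ for the interpolant is at most $C\varepsilon$. Hence $|\mu(u_p(X,t))|\le C\varepsilon$. For large $B_0$, (A2) now gives the tip estimate in (11).

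In particular, the new centre $Z^+=Z_{k+1}$ satisfies $|Z^+-R^+|\le C\varepsilon\le1$. Since $|Z^+-Z|\le\rho$, estimate (16) holds on the whole retained disc $|r-Z^+|\le L$.

*Step 3: the selected shift is nearly a period.* Fix $\nu$ and put
$$G(\tau)=G_{m^+,\nu}(\tau\,\kappa_{m^+,\nu}\cdot\nu),\qquad \mathcal D(s)=\max_\tau|G(\tau)-G(\tau-s)|,$$
$$\chi=\delta_{4B}(L/2)+e^{-\eta L/2}.$$
The function $G$ has a period of at most $\Lambda$. By (A3), for each $s_0\ge L/2$ there is $\tau_0$ with
$$\big|\Phi_{p^+}(Z^++(s_0+\tau)\nu)-G(\tau_0+\tau)\big|\le\chi\qquad(|\tau|\le3B). \tag{17}$$

At the points sampled in (7), the error (16) is at most $\varepsilon e^{\eta(L/2+B+2)}\le\chi$. Rounding positions, or restricting $\tau$ to multiples of $\Delta x$, changes the values of the Lipschitz function $\Phi_{p^+}$ by at most $C\Delta x\le C\chi$. The interval $[0,\Lambda]$ contains a full period of $G$. So (17) with $s_0=L/2$ gives
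$$|J_\nu(s)-\mathcal D(s)|\le C\chi$$
for every admissible $s$.

Since $B\ge\Lambda$, some admissible $s$ lies within $\Delta x$ of a multiple of the period in $[2B,3B]$. For this $s$, the same estimates give $J_\nu(s)\le C\chi$. The minimizer therefore satisfies $\mathcal D(s_\nu)\le C\chi$.

*Step 4: the new rim.* Let $r$ be a renewed point, and let $r'=[r-s_\nu\nu]$. We have $L<|r-Z^+|\le L+B+1$ and $2B\le s_\nu\le3B$. Hence $r'$ lies in the retained disc, and $|r'-R^+|\le|r-R^+|$.

Applying (17) with $s_0=|r-Z^+|$ gives
$$|\Phi_{p^+}(r)-\Phi_{p^+}(r')|\le\mathcal D(s_\nu)+C\chi\le C_2\chi.$$
By (6) and (16),
$$|U_{k+1}(r)-\Phi_{p^+}(r)|\le\tfrac12\varepsilon^+e^{\eta|r-R^+|}+C_2\chi.$$
At such a point $\varepsilon^+e^{\eta|r-R^+|}\ge e^{-2\eta(B+1)}$, and this lower bound does not depend on $L$. By (A3) we can choose $L_*(B)\ge8B$ so that $C_2\chi\le\frac12e^{-2\eta(B+1)}$ for all $L\ge L_*(B)$. This proves (9) for $k+1$ and completes the induction. ∎

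## VI. Application I: long trajectories and the 1:1 resonance

Let $h=0$, and fix $B=B_0$ and $L_0=L_*(B_0)$. This fixes $\varepsilon_0$. Given any tolerance $\varepsilon\le\varepsilon_0$, choose
$$L=\eta^{-1}\ln(1/\varepsilon)-2B,\qquad L_k=\min(L_0+k,L),\qquad\Delta x^2\le\theta\varepsilon. \tag{18}$$
The window radius never exceeds $\eta^{-1}\ln(1/\varepsilon)$. From cycle $k_0=\lceil L-L_0\rceil$ onwards, Theorem 1 holds with $\varepsilon_k=\varepsilon$. The initial data need only the fixed accuracy (9) on a fixed disc, however small $\varepsilon$ is.

**Corollary.** *For the rigidly rotating and meandering spirals of Section IV, under the hypotheses of Theorem 1 and with the choice (18), let $k>j\ge k_0$. Then the phases, lifted to the covering space, satisfy*
$$\Big|\frac{m_k-m_j}{(k-j)T}-\Omega\Big|\le C\varepsilon. \tag{19}$$
*At all time steps $t>0$, the computed tip satisfies*
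$$|X(jT+t)-R(\varphi_tp_j)|\le C\varepsilon(1+t)^2. \tag{20}$$
*For rigid rotation and non-resonant meander, $(1+t)^2$ can be replaced by $1+t$.*

*Proof.* Since $\Omega$ is constant, summing (10) gives (19). Since $c$ is Lipschitz, (10) and (19) show that $R_{i+1}-R_i$ differs from the corresponding displacement along $\varphi_tp_j$ by at most $C\varepsilon(1+i-j)$. Summing over $i$ and using (11) gives (20).

Off resonance, the pattern has a centre of rotation $R-b(m)$, with $b$ Lipschitz, which the exact flow preserves. By (10), this centre moves by at most $C\varepsilon$ per cycle. Together with (19), this gives the linear bound. ∎

The proofs of (19) and (20) use no distance from the resonance, so they also hold on it. There the spiral travels a distance proportional to $t$, and a fixed box must be at least that long. By (20), a window of radius $\eta^{-1}\ln(t^2/\sigma)+O(1)$ reproduces the whole path to accuracy $\sigma$.

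With $\Delta x^2$ comparable to $\varepsilon$, the method stores $O(\varepsilon^{-1}\ln^2(1/\varepsilon))$ values, whatever the duration of the run. A cycle costs $O(L^2\Delta x^{-4})$ operations for time stepping and $O(L\Delta x^{-4})$ for renewal, even if (7) is minimized by exhaustive search.

## VII. Application II: drift caused by perturbations

Theorem 1 does not use rotational symmetry. It therefore covers electrophoresis of any strength, provided the drifting solutions satisfy (A1)–(A4).

For a weak inhomogeneity or forcing $h$, assumptions on the unperturbed spiral suffice. The drift is then of the same order as the bound (10), so a sharper estimate is needed. Let $M$ be a torus and let $\Omega$ be constant, as in Section IV. Then $\mathrm d\varphi_t$ and its inverse are bounded by $C(1+t)$. We first construct the response functions.

**Lemma 4.** *(i) There are uniformly bounded linear maps $W_p$ such that*
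$$\|S_p(t)w-\Phi'_{\varphi_tp}\,\mathrm d\varphi_tW_pw\|_{\varphi_tp}\le Ce^{-\gamma t}\|w\|_p. \tag{21}$$
*They satisfy $W_p\Phi'_p=I$ and $W_{\varphi_tp}S_p(t)=\mathrm d\varphi_tW_p$.*

*(ii) For $w,\tilde w$ bounded in $\|\cdot\|_p$, we have $W_pw-W_{\tilde p}\tilde w\to0$ uniformly as $|p-\tilde p|+\|w-\tilde w\|_{2\eta,R}\to0$.*

*Proof.* (i) Let $\xi(t)$ be a minimizer in (A4). By (3) and (4),
$$|\xi(t+s)-\mathrm d\varphi_s\xi(t)|\le Ce^{-\gamma t}\|w\|_p\qquad(0\le s\le1).$$
Since $\sum_j(1+j)e^{-\gamma j}<\infty$, the limit $W_pw=\lim_{t\to\infty}(\mathrm d\varphi_t)^{-1}\xi(t)$ exists. Summing the tail gives $|\xi(t)-\mathrm d\varphi_tW_pw|\le Ce^{-\gamma t}\|w\|_p$, which proves (21) and boundedness.

No nonzero tangent vector decays exponentially under $\mathrm d\varphi_t$, so (21) determines $W_pw$ uniquely. Linearity and both identities follow from this uniqueness and (4).

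(ii) Fix $t$. Up to time $t$ we have $|f'(u_p)-f'(u_{\tilde p})|\le C_t|p-\tilde p|e^{\eta|r-R|}$. Duhamel's formula and Gronwall's inequality then show that $S_p(t)w-S_{\tilde p}(t)\tilde w\to0$ in $\|\cdot\|_{2\eta,R}$.

Apply (21) to both terms on the disc of radius $\ell_0$ about $R(\varphi_tp)$. On this disc, $\Phi'_{\varphi_tp}\mathrm d\varphi_t$ depends uniformly continuously on $p$. By (3),
$$\limsup|W_pw-W_{\tilde p}\tilde w|\le C(1+t)e^{-\gamma t}.$$
Now let $t\to\infty$. ∎

The components of $W_pw$ are the overlaps of $w$ with the response functions. Formal perturbation theory, for rigid rotation [11] and for meander [12], predicts the law
$$\dot q=(\Omega,c(m))+W_q\,h(\Phi_q,\cdot,t),\qquad q=(m,R). \tag{22}$$
Over cycle $k$, its first-order displacement relative to the unperturbed motion is
$$I_k(q)=\int_0^T\mathrm d\varphi_{T-s}\,W_{\varphi_sq}\,h(u_q(\cdot,s),\cdot,kT+s)\,ds.$$

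**Theorem 2.** *For every $\sigma>0$ there is $B_1$ with the following property. If the hypotheses of Theorem 1 hold with $B\ge B_1$ and $\Delta x^2\le\varepsilon_k/B$ for all $k$, then there are states $q_k$ with $|q_k-p_k|\le C\varepsilon_k$ and*
$$|q_{k+1}-\varphi_Tq_k-I_k(q_k)|\le\sigma\varepsilon_k\qquad\text{for every }k\ge0.$$

*Proof.* We keep the notation of Section V. Put $\zeta_k=W_{p_k}e_k=O(\varepsilon)$ and $q_k=p_k+\zeta_k$. Let
$$w=S_p(T)e_k+F_k-\Phi'_{p'}\xi_k.$$
Both $w$ and $e_{k+1}$ have norm $O(\varepsilon)$ in $\|\cdot\|_{p'}$. By (15), (3) and (A1), they differ by at most $o(1)\varepsilon e^{\eta|r-R|}$ on $|r-R|\le L/2$. Since $L\ge8B$, it follows that $\|e_{k+1}-w\|_{2\eta,R}=o(1)\varepsilon$.

Lemma 4, applied after division by $\varepsilon$, gives
$$\zeta_{k+1}=W_{p'}w+o(1)\varepsilon=\mathrm d\varphi_T\zeta_k+I_k(p_k)-\xi_k+o(1)\varepsilon.$$
Here $W_{p'}$ passes under the integral defining $F_k$, because $g$ is bounded and Lipschitz and so the integrand is continuous in norm.

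Adding $p_{k+1}=\varphi_Tp_k+\xi_k$ cancels $\xi_k$. Finally, $\varphi_Tp_k+\mathrm d\varphi_T\zeta_k=\varphi_Tq_k+O(\varepsilon^2)$, and $I_k(p_k)=I_k(q_k)+o(1)\varepsilon$ by Lemma 4(ii). ∎

For sufficiently weak $h\ne0$, choose the final radius so that $\theta\varepsilon_k=|h|_1$. Once this radius is reached, the error per cycle is at most $(\sigma/\theta)|h|_1$, an arbitrarily small fraction of the strength of the perturbation. Thus a window of radius $O(\ln(1/|h|_1))$ reproduces the drift law (22), with the response functions of the infinite plane, for unlimited time.

## VIII. Discussion

We have proved that a window of logarithmic size suffices to follow a linearly stable spiral indefinitely, with errors in shape and in rates of motion that do not grow with time.

Compared with the method of Foulkes and Biktashev [1], the scheme has no advection terms from the motion of the frame, no empirical limits on the frame velocities, and no orientation-pinning condition. It also comes with a convergence theorem. The proof depends on the renewal step, so it does not establish convergence of their original scheme.

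Compared with the truncation theory of [8,9], exponential accuracy now extends to meander and drift, to degenerate diffusion, and to the discretized nonlinear evolution. The boundary-sink hypothesis is no longer needed. On the other hand, [8,9] also treat unstable spirals and physical boundaries, which we do not.

Several ingredients have precedents. The use of exponential weights for spirals is due to Sandstede and Scheel [8]. Deriving time-uniform error bounds from stability is a classical idea in numerical analysis [13]. Recentring by whole grid steps is a feature of Barkley's EZ-SPIRAL, used in [1]. Boundary conditions that imitate the geometry of a spiral appear in [14,4], and recycling interior data to a boundary is used for turbulent inflow [15]. What is new here, to our knowledge, is the periodic renewal (6)–(7) and its use to close the nonlinear estimate in a weighted norm.

The results have the following limits.

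- As in [8,9], the existence and spectral properties of the planar spiral are hypotheses. We have not proved (A1)–(A4) for the FitzHugh–Nagumo or Barkley kinetics.
- The constants have not been evaluated, and we report no computations. The window that the proof requires may be much larger than is needed in practice.
- The constants are not uniform in the large-core limit, where the wavelength diverges.
- Theorem 2 describes the computed spiral. It does not assert that the perturbed equation on the whole plane obeys (22) for all time, which would require nonlinear control of the entire far field.
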